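\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\wZ}{\widetilde Z}
\newcommand{\wW}{\widetilde W}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix} #1 \end{smallmatrix}\right]}

\begin{document}

\title[nc Reproducing kernel Hilbert spaces as dual spaces]
{Noncommutative reproducing kernel Hilbert spaces as dual spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

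\begin{abstract}
Ball, Marx and Vinnikov characterized completely positive noncommutative
kernels in two ways: by a reproducing kernel Hilbert space of noncommutative
functions, and by a Kolmogorov decomposition. We give a short, self-contained
proof of their theorem in its full generality. On a domain closed under direct
sums, a sum of scalar point evaluations is again a point evaluation. The
evaluations therefore form a vector space, on which the kernel is a semi-inner
product. The reproducing kernel Hilbert space is the dual of this space, and it
is described by an inequality that involves one point at a time.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:Intro}

The aim of this note is to simplify the proof of the basic structure theorem
for completely positive noncommutative kernels, due to Ball, Marx and Vinnikov
\cite[Theorem 3.1]{BMV}.

We begin with the classical model \cite{Aron}. For a scalar function $k$ of two
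variables, three properties are equivalent: all the matrices $[k(z_i,z_j)]$ are
positive semidefinite; $k$ is the reproducing kernel of a Hilbert space
$\cH(k)$ of functions; and $k$ has a \textbf{Kolmogorov decomposition}
$k(z,w)=H(z)H(w)^*$. It is also classical that $\cH(k)$ consists of those $f$
for which there is a constant $C$ with
\begin{equation}\label{classical}
 \Big|\sum_i c_i f(z_i)\Big|^2\le C^2\sum_{i,j}c_i\overline{c_j}\,k(z_i,z_j)
\end{equation}
for all finite families of points $z_i$ and scalars $c_i$. In other words,
$\cH(k)$ is dual to the span of the point evaluations. This point of view is
developed by Schwartz \cite{Schwartz}.

In \textbf{free noncommutative function theory} \cite{KVV} the points are square
matrices of all sizes. Functions are required to respect direct sums (the
\emph{global} setting) or all intertwinings (the \emph{nc} setting). A kernel
now assigns to two points $Z,W$ a linear map $K(Z,W)$ on matrices over a
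$C^*$-algebra $\cA$. The theorem of \cite{BMV} extends the classical
equivalence to both settings, with $\cH(K)$ carrying a $*$-representation of
$\cA$. It contains Stinespring's theorem \cite{Stinespring} and the Hilbert
space case of the Kolmogorov decomposition of Barreto, Bhat, Liebscher and
Skeide \cite{BBLS}.

The original proof passes from positivity at one point to positivity on finite
families, completes the span of the kernel elements, and identifies the limits
with functions. The representation is defined on kernel elements, estimated,
extended, and then computed on general functions. The factorization comes from
a calculus of higher-rank kernel elements and evaluation operators. Barik,
Muhly and Solel \cite{BMS} have recently carried this proof over, nearly
unchanged, to the setting of $W^*$-correspondences. For kernels on an ordinary
point set, where no direct sums or intertwinings have to be respected, there
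are compact treatments by Jorgensen and Tian \cite{JT}, through a scalar kernel
on triples, and by Kojin, Saigo and Seto \cite[Theorem 2.20]{KSS}, through
functions on $\Omega\times\cA$. These too build the space from the span of the
kernel elements.

Here the space is written down at the outset. It consists of the global/nc
functions $f$ that satisfy
\begin{equation}\label{onepoint}
 |\langle f(Z)u,y\rangle|^2\le C^2\,\langle K(Z,Z)(uu^*)y,y\rangle
 \quad\text{for all } Z,u,y,
\end{equation}
and $\|f\|$ is the least admissible $C\ge0$. The finite sums of
\eqref{classical} have disappeared, because a sum of evaluations
$f\mapsto\langle f(Z)u,y\rangle$ is a single evaluation at the direct sum of the
points. The evaluations thus form a vector space, and this has three
consequences.
\begin{itemize}
\item The one-point positivity in the definition of $K$ is already the
positivity of a form on this space. So \eqref{onepoint} defines the dual of a
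semi-inner product space, which is a Hilbert space.
\item The direct sum and intertwining rules are linear identities among the
evaluations. Every linear functional inherits them, and no approximation by
kernel elements is needed.
\item The right side of \eqref{onepoint} does not change when $u$ is multiplied
on the right by a unitary of $\cA$. This yields the $*$-representation with no
estimate and no extension argument.
\end{itemize}

The ingredients have precedents. Besides the duality recalled above, the
merging of several points into their direct sum is the idea of
\cite[Proposition 2.2]{BMV}. Salomon, Shalit and Shamovich
\cite[Lemma 2.3]{SSS} observed, for a space already supplied by \cite{BMV},
that a linear combination of kernel functions is again a kernel function.
Obtaining a representation from the unitary group is a familiar device in
dilation theory (compare \cite{EL}). The formulas for the representation and
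the Kolmogorov factor are those of \cite{BMV}, as is the easy implication
(3) $\Rightarrow$ (1) below. Our proof of (2) $\Rightarrow$ (3) rests on an
identity, \eqref{key}, which appears in \cite[Section 3.2]{BMV} after the main
theorem; using it first removes the higher-rank calculus. What is new, to our
knowledge, is the use of \eqref{onepoint} as the construction of $\cH(K)$, and
the resulting proof.

Section \ref{S:nc} recalls the definitions and puts the global and nc settings
into a common form, so that nothing has to be proved twice. Section
\ref{S:RKHS} contains the theorem and its proof. No result of \cite{BMV} is
used.

\section{Global and noncommutative functions and kernels}\label{S:nc}

Throughout, $\cA$ is a unital $C^*$-algebra, $\cY$ is a Hilbert space, and $\cL$
denotes bounded linear operators. Inner products are linear in the first
variable. Elements of $\cA^n$ are columns, normed by $\|u\|^2=\|uu^*\|$, and
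$e_1,\dots,e_n\in\cA^n$ are the columns of the identity matrix. Scalar matrices
act on columns with entries in any vector space. A representation $\sigma$ of
$\cA$ is applied entrywise to rectangular matrices, so that $\sigma(P)$ stands
for $({\rm id}\otimes\sigma)(P)$.

\subsection{Noncommutative sets and functions}

Let $\cS$ be a set with a distinguished element $0$, and put
$\cS_{\rm nc}=\amalg_{n\ge1}\cS^{n\times n}$. We fix a nonempty \textbf{nc set}
$\Omega\subset\cS_{\rm nc}$, that is, one closed under
$Z\oplus W=\sbm{Z&0\\0&W}$, and we write
$\Omega_n=\Omega\cap\cS^{n\times n}$.

Let $\cX$ be a Banach space; for us it is $\cA$ or a Hilbert space. A function
$f\colon\Omega\to\cL(\cX,\cY)_{\rm nc}$ is \textbf{graded} if
$f(Z)\in\cL(\cX,\cY)^{n\times n}\cong\cL(\cX^n,\cY^n)$ for $Z\in\Omega_n$. A
graded function is \textbf{global} if $f(Z\oplus W)=f(Z)\oplus f(W)$ for all
$Z,W$. When $\cS$ is a complex vector space, a graded $f$ is a
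\textbf{nc function} if
\begin{equation}\label{fun}
 \alpha f(Z)=f(\wZ)\alpha
\end{equation}
for every \textbf{intertwiner}, meaning a scalar matrix $\alpha$ with
$\alpha Z=\wZ\alpha$, where $Z,\wZ\in\Omega$.

\subsection{Completely positive kernels}

A \textbf{graded kernel} $K\colon\Omega\times\Omega\to\cL(\cA,\cL(\cY))_{\rm nc}$
assigns to $Z\in\Omega_n$ and $W\in\Omega_m$ a linear map
$K(Z,W)\colon\cA^{n\times m}\to\cL(\cY^m,\cY^n)$. It is a
\textbf{global kernel} if
\begin{equation}\label{kerds}
 K(Z_1\oplus Z_2,W_1\oplus W_2)\big([P_{ij}]_{i,j=1}^2\big)
 =\big[K(Z_i,W_j)(P_{ij})\big]_{i,j=1}^2
\end{equation}
for all points and all blocks $P_{ij}$ of matching sizes. When $\cS$ is a vector
space, it is a \textbf{nc kernel} if
\begin{equation}\label{ker}
 \alpha\,K(Z,W)(P)\,\beta^*=K(\wZ,\wW)(\alpha P\beta^*)
\end{equation}
whenever $\alpha Z=\wZ\alpha$ and $\beta W=\wW\beta$. A global or nc kernel is
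\textbf{completely positive} (\textbf{cp}) if $K(Z,Z)$ is a positive map for
every $Z\in\Omega$.

\subsection{A common form for the two settings}

In the nc setting, an \textbf{arrow} $\alpha\colon Z\to\wZ$ is any intertwiner.
In the global setting, the arrows are the identities $I\colon Z\to Z$ and the
inclusions
\[
 \iota_1=\sbm{I\\0}\colon Z_1\to Z_1\oplus Z_2,\qquad
 \iota_2=\sbm{0\\I}\colon Z_2\to Z_1\oplus Z_2 .
\]
Identities and inclusions are arrows in the nc setting too. Hence, by the next
proposition, nc functions and kernels are in particular global.

\begin{proposition}\label{P:arrows}
A graded function is global/nc if and only if it satisfies \eqref{fun} for every
arrow $\alpha\colon Z\to\wZ$. A graded kernel is global/nc if and only if it
satisfies \eqref{ker} for all arrows $\alpha\colon Z\to\wZ$ and
$\beta\colon W\to\wW$.
\end{proposition}

\begin{proof}
In the nc setting these are the definitions. In the global setting, \eqref{fun}
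for $\iota_1$ and $\iota_2$ gives the two block columns of the equation
$f(Z_1\oplus Z_2)=f(Z_1)\oplus f(Z_2)$. Likewise, by linearity in $P$, equation
\eqref{kerds} is equivalent to \eqref{ker} for pairs of inclusions.

It remains to deduce \eqref{ker} when one arrow is an inclusion and the other is
an identity, say $\beta=I$ by symmetry. If $\alpha$ includes $Z$ in
$\wZ=Z\oplus Z'$, let $\gamma$ be the first inclusion of $\wZ$ in
$Z''=\wZ\oplus Z'$. If $\alpha$ includes $Z$ in $\wZ=Z'\oplus Z$, let $\gamma$ be
the second inclusion of $\wZ$ in $Z''=Z'\oplus\wZ$. In either case
$\gamma\alpha\colon Z\to Z''$ is an inclusion as well. With
$\delta=\iota_1\colon W\to W\oplus W$ we get
\[
 \gamma\alpha\,K(Z,W)(P)\,\delta^*=K(Z'',W\oplus W)(\gamma\alpha P\delta^*)
 =\gamma\,K(\wZ,W)(\alpha P)\,\delta^* .
\]
Now multiply by $\gamma^*$ on the left and by $\delta$ on the right.
\end{proof}

\section{Global/noncommutative reproducing kernel Hilbert spaces}\label{S:RKHS}

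\subsection{Main result}

We shall use three textbook facts.
\begin{enumerate}
\item[(F1)] (Riesz.) Let $\cE$ be a complex vector space with a positive
semidefinite Hermitian form. The linear functionals on $\cE$ that are bounded
for the associated seminorm form a Hilbert space $\cE'$ under the dual norm. For
$\xi\in\cE$, the functional $\langle\cdot,\xi\rangle$ lies in $\cE'$, and its
inner product with any $\lambda\in\cE'$ is
$\big\langle\lambda,\langle\cdot,\xi\rangle\big\rangle_{\cE'}=\lambda(\xi)$.
\item[(F2)] A positive linear map between unital $C^*$-algebras is bounded and
preserves adjoints \cite[Chapter 2]{Paulsen}.
\item[(F3)] The unitaries span $\cA$, since a selfadjoint contraction $h$ is the
real part of the unitary $h+i(1-h^2)^{1/2}$.
\end{enumerate}
In the following statement, ``global/nc'' is to be read either as ``global''
throughout or, when $\cS$ is a vector space, as ``nc'' throughout.

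\begin{theorem}[{Ball--Marx--Vinnikov \cite[Theorem 3.1]{BMV}}]\label{T:main}
For a graded kernel $K\colon\Omega\times\Omega\to\cL(\cA,\cL(\cY))_{\rm nc}$, the
following three conditions are equivalent.
\begin{enumerate}
\item $K$ is a cp global/nc kernel.

\item Some Hilbert space $\cH(K)$ of global/nc functions
$f\colon\Omega\to\cL(\cA,\cY)_{\rm nc}$ has the following properties, for all
$W\in\Omega_m$, $v\in\cA^{1\times m}$ and $y\in\cY^m$.
\begin{enumerate}
\item It contains the \textbf{kernel element} $K_{W,v,y}$ given by
\[
 K_{W,v,y}(Z)u=K(Z,W)(uv)y\qquad(Z\in\Omega_n,\ u\in\cA^n).
\]
\item Every $f\in\cH(K)$ satisfies
$\langle f,K_{W,v,y}\rangle=\langle f(W)v^*,y\rangle$.
\item The formula
\begin{equation}\label{rep}
 (\sigma(a)f)(Z)u=f(Z)(ua)
\end{equation}
defines a unital $*$-representation $\sigma\colon\cA\to\cL(\cH(K))$, and
$\sigma(a)K_{W,v,y}=K_{W,av,y}$.
\end{enumerate}

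\item There are a Hilbert space $\cX$, a unital $*$-representation
$\sigma\colon\cA\to\cL(\cX)$ and a global/nc function
$H\colon\Omega\to\cL(\cX,\cY)_{\rm nc}$ with
\begin{equation}\label{Kol}
 K(Z,W)(P)=H(Z)\,\sigma(P)\,H(W)^*
\end{equation}
for all $Z\in\Omega_n$, $W\in\Omega_m$ and $P\in\cA^{n\times m}$.
\end{enumerate}
Moreover, in {\rm (2)} one may take $\cH(K)$ to be the set of global/nc functions
$f$ for which some $C\ge 0$ satisfies \eqref{onepoint} for all $n$,
$Z\in\Omega_n$, $u\in\cA^n$ and $y\in\cY^n$, with $\|f\|$ the least such $C$.
\end{theorem}

\begin{proof}[Proof of (1) $\Rightarrow$ (2)]
Let $\cG$ be the vector space of all global/nc functions
$\Omega\to\cL(\cA,\cY)_{\rm nc}$. The maps $K(Z,W)$ and $K(W,Z)$ are the
off-diagonal corners of the positive map $K(Z\oplus W,Z\oplus W)$. By (F2) they
are bounded, and
\begin{equation}\label{herm}
 K(Z,W)(P)^*=K(W,Z)(P^*).
\end{equation}
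So each $K_{W,v,y}(Z)$ is bounded, and \eqref{ker} with $\beta=I$ shows that
$K_{W,v,y}\in\cG$.

\smallskip
\emph{The evaluations form a semi-inner product space.} Let $\cE$ be the set of
all linear functionals on $\cG$ of the form
\[
 \ev_{Z,u,y}\colon f\mapsto\langle f(Z)u,y\rangle
 \qquad(Z\in\Omega_n,\ u\in\cA^n,\ y\in\cY^n).
\]
This set is a vector space, because $c\,\ev_{Z,u,y}=\ev_{Z,cu,y}$ and
\begin{equation}\label{sum}
 \ev_{Z,u,y}+\ev_{W,w,x}=\ev_{Z\oplus W,\sbm{u\\w},\sbm{y\\x}} .
\end{equation}
Define
\begin{equation}\label{form}
 \langle\ev_{Z,u,y},\ev_{W,w,x}\rangle=\langle K(Z,W)(uw^*)x,y\rangle .
\end{equation}
The right side equals $\ev_{Z,u,y}(K_{W,w^*,x})$. By \eqref{herm} it is also the
complex conjugate of $\ev_{W,w,x}(K_{Z,u^*,y})$. It therefore depends only on
the two functionals, and it is a Hermitian form on $\cE$. The form is positive
semidefinite, since every element of $\cE$ is a single evaluation and
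$K(Z,Z)(uu^*)\succeq0$.

\smallskip
\emph{The dual of $\cE$ is $\cH(K)$.} Define $\cH(K)\subset\cG$ and its norm by
\eqref{onepoint}. This inequality says precisely that the functional
$\widehat f\colon\xi\mapsto\xi(f)$ on $\cE$ has norm at most $C$. Hence
$f\mapsto\widehat f$ is a linear isometry of $\cH(K)$ into $\cE'$; it is
injective because $\widehat f$ determines $f$.

To see that it is onto, let $\lambda\in\cE'$. The expression
$\lambda(\ev_{Z,u,y})$ is linear in $u$, conjugate-linear in $y$, and at most
$\|\lambda\|\,\|K(Z,Z)\|^{1/2}\|u\|\,\|y\|$ in modulus. It therefore equals
$\langle f(Z)u,y\rangle$ for an operator $f(Z)\in\cL(\cA^n,\cY^n)$. For an arrow
$\alpha\colon Z\to\wZ$, the definition of $\cG$ gives
\[
 \ev_{Z,u,\alpha^*y}=\ev_{\wZ,\alpha u,y}.
\]
Applying $\lambda$ yields $\alpha f(Z)=f(\wZ)\alpha$. Thus $f\in\cG$ and
$\widehat f=\lambda$.

So $\cH(K)\cong\cE'$ is a Hilbert space. By \eqref{form},
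$\widehat{K_{W,v,y}}=\langle\cdot,\ev_{W,v^*,y}\rangle$, and (a) and (b) are now
the last two assertions of (F1).

\smallskip
\emph{The representation.} Formula \eqref{rep} defines a unital homomorphism
$\sigma$ from $\cA$ to the linear maps on $\cG$, and
$\sigma(a)K_{W,v,y}=K_{W,av,y}$ because $(ua)v=u(av)$. If $a$ is unitary, then
$(ua)(ua)^*=uu^*$, so $\sigma(a)f$ and $f$ satisfy \eqref{onepoint} with the same
constants. Hence $\sigma(a)$ is a unitary operator on $\cH(K)$, with adjoint
$\sigma(a)^{-1}=\sigma(a^*)$. By (F3) and linearity, every $\sigma(a)$ is a
bounded operator on $\cH(K)$ with adjoint $\sigma(a^*)$. This proves (c).
\end{proof}

\begin{proof}[Proof of (2) $\Rightarrow$ (3)]
Take $\cX=\cH(K)$ and $\sigma$ from (c). For $Z\in\Omega_n$ and
$F=(f_j)_{j=1}^n\in\cX^n$ put $H(Z)F=\sum_jf_j(Z)e_j$. By (b),
$\langle H(Z)F,y\rangle=\sum_j\langle f_j,K_{Z,e_j^*,y}\rangle$, and
$\sum_j\|K_{Z,e_j^*,y}\|^2=\langle K(Z,Z)(I)y,y\rangle$. So $H(Z)$ is bounded.
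By \eqref{rep},
\begin{equation}\label{key}
 H(Z)\,\sigma(u)f=f(Z)u\qquad(u\in\cA^n,\ f\in\cX).
\end{equation}
Comparing \eqref{key} at $(W,v^*)$ with (b) gives $\sigma(v)H(W)^*y=K_{W,v,y}$.
Therefore
\[
 H(Z)\sigma(uv)H(W)^*y=H(Z)\sigma(u)K_{W,v,y}=K_{W,v,y}(Z)u=K(Z,W)(uv)y .
\]
The products $uv$ span $\cA^{n\times m}$, so \eqref{Kol} holds. Finally, for an
arrow $\alpha\colon Z\to\wZ$, \eqref{key} gives
\[
 \big(\alpha H(Z)-H(\wZ)\alpha\big)\sigma(u)f=\alpha f(Z)u-f(\wZ)\alpha u=0 .
\]
The vectors $\sigma(e_j)f$ span $\cX^n$, so $H$ is a global/nc function.
\end{proof}

\begin{proof}[Proof of (3) $\Rightarrow$ (1)]
If $P\succeq0$, then $\sigma(P)\succeq0$ and hence $K(Z,Z)(P)\succeq0$. For arrows
$\alpha\colon Z\to\wZ$ and $\beta\colon W\to\wW$,
\[
 \alpha\,K(Z,W)(P)\,\beta^*=H(\wZ)\,\alpha\,\sigma(P)\,\beta^*H(\wW)^*
 =K(\wZ,\wW)(\alpha P\beta^*).\qedhere
\]
\end{proof}

\subsection{Complements and special cases}

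\begin{remark}
The space described by \eqref{onepoint} is the only one that satisfies (2).
Indeed, in any such space $\cH$ the kernel elements form a linear subspace, by
(b) and \eqref{sum}, and this subspace is dense by (b). Computing norms by
pairing against it shows that $\cH$ sits isometrically in the space defined by
\eqref{onepoint}. The kernel elements are dense in both spaces, so the two
coincide.
\end{remark}

\begin{remark}
Suppose that $\Omega$ consists of the diagonal matrices over a set $\Omega_1$. A
triple $(Z,u,y)$ is then a finite list of triples $(z_i,a_i,y_i)$, and
\eqref{onepoint} becomes
\[
 \Big|\sum_i\langle f(z_i)a_i,y_i\rangle\Big|^2
 \le C^2\sum_{i,j}\langle K(z_i,z_j)(a_ia_j^*)y_j,y_i\rangle .
\]
For $\cA=\cY=\bbC$ this is \eqref{classical}. When $\Omega_1$ is a single point,
it describes the minimal Stinespring space of a completely positive map as a
space of operators from $\cA$ to $\cY$.
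\end{remark}

\end{document}
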